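\documentclass[a4paper,12pt]{amsart}

\usepackage{hyperref, amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\clsp}{\overline{\operatorname{span}}}

\title[Primitive ideal spaces of $k$-graph algebras]{The spaces that occur as primitive ideal spaces of higher-rank graph $C^*$-algebras}
\author{Claude}
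\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Carlsen, Kang, Shotwell and Sims listed the primitive ideals of the $C^*$-algebra of a row-finite higher-rank graph with no sources. We determine exactly which topological spaces their list can produce. They are the second-countable, locally compact, sober spaces that carry a torus action with enough compact invariant open sets and with continuous power maps. For twisted algebras the answer is the same with the power maps omitted. For a finite graph, the topology is encoded by finitely many subgroups of the periodicity groups, and one condition on their ranks decides which systems of subgroups occur.
\end{abstract}

\maketitle

\section{Introduction}

When a class of $C^*$-algebras is built from combinatorial data, there are two questions to ask about its primitive ideal spaces: how to read the space from the data, and which spaces occur. For AF algebras, Bratteli and Elliott \cite{BE} answered the second question: the spaces are the second-countable sober spaces with a base of compact open sets. For the $C^*$-algebras of directed graphs, Hong and Szyma\'nski \cite{HS} answered the first. There, cycles in the graph can contribute circles of primitive ideals.

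In the $k$-graph algebras of Kumjian and Pask \cite{KP}, the circles become tori. Carlsen, Kang, Shotwell and Sims \cite{CKSS} proved that the primitive ideals of a row-finite $k$-graph algebra with no sources are the ideals $I_{T,\chi}$, where $T$ is a maximal tail and $\chi$ is a character of its periodicity group $P_T \le \ZZ^k$. They left open how these tori fit together. Sims and Williams \cite{SW} extended the list to Deaconu--Renault groupoids. Brix, Carlsen and Sims \cite{BCS} described the topology under a hypothesis that holds for all $2$-graphs. Christensen and Neshveyev then gave a convergence criterion valid for every $k$ \cite{CN}, and have since treated more general groupoids and self-similar graphs \cite{CN2, CN3}. All of this work concerns the first question.

In this paper we answer the second, and so give the theorem of \cite{CKSS} a converse. Call a second-countable, locally compact, sober $\TT^k$-space a \emph{$k$-spectrum} if its invariant open sets are unions of compact invariant open sets. Call it \emph{rational} if one can choose a base point $o$ in each orbit so that the power maps $z\cdot o \mapsto z^n\cdot o$ are continuous. Our main theorem, Theorem~\ref{thm:main}, says that the primitive ideal spaces of higher-rank graph algebras are exactly the rational spectra, and that those of twisted higher-rank graph algebras are exactly the spectra.

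The theorem also settles the case of finite graphs, where there is a further obstruction. For maximal tails $T \subseteq S$ in any $k$-graph there are finitely many subgroups of $P_T \cap P_S$ such that $I_{S,\omega} \subseteq I_{T,\chi}$ if and only if $\chi$ and $\omega$ agree on one of them. In a finite graph these subgroups determine the topology. If, in a finite graph, no maximal tail lies strictly between $T$ and $S$, then each of the subgroups has corank at most one in $P_T \cap P_S$. The extension of this restriction to arbitrary pairs, which we call the wall condition, is necessary and sufficient for realisation by a finite graph.

We realise a $k$-spectrum by a graph of rank $k+1$, and we show that rank $k$ does not suffice in general. We do not determine which individual spectra can be realised in rank $k$, and we do not treat finite twisted graphs separately.

\smallskip

Section~\ref{sec:spectra} introduces $k$-spectra. In Section~\ref{sec:inclusions} we deduce from \cite{CKSS} and \cite{CN} that the primitive ideal space of a $k$-graph algebra is a rational $k$-spectrum, and we obtain the description of inclusions just mentioned (Theorem~\ref{thm:inclusions}). In Section~\ref{sec:slices} we construct approximate slices for the action on a $k$-spectrum and assemble them into a Bratteli diagram labelled by subsets of $\TT^k$; this yields the required $(k+1)$-graph (Theorem~\ref{thm:realise}). Section~\ref{sec:walls} establishes the wall condition for finite graphs (Theorem~\ref{thm:wall}), and Section~\ref{sec:sft} proves its sufficiency using automorphisms of shifts of finite type (Theorem~\ref{thm:finite}). Section~\ref{sec:main} contains the main theorem, together with examples showing that the three classes of spaces are different.

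Throughout, higher-rank graphs are countable, nonempty, row-finite and without sources, and a graph is \emph{finite} if it has finitely many vertices. We use the notation of \cite{KP, CKSS} for paths and shifts, and write $\one = (1,\dots,1)$. Ideals are closed and two-sided, and $0 \in \NN$. Compact sets need not be Hausdorff. A space is \emph{locally compact} if each point has a base of compact neighbourhoods, and \emph{sober} if each irreducible closed set is the closure of a unique point.

\section{\texorpdfstring{$k$}{k}-spectra}\label{sec:spectra}

Here we define the spaces that appear in the main theorem, and describe those with finitely many orbits. We first need some facts about subgroups of a torus.

Fix a translation-invariant metric on $\TT^k$, and let $B_\eps$ be the open ball of radius $\eps$ about $1$. Subsets $Z, Z'$ of $\TT^k$ are \emph{$\eps$-close} if $Z \subseteq B_\eps Z'$ and $Z' \subseteq B_\eps Z$. For $L \le \ZZ^k$, let $L^\perp = \{z \in \TT^k : z^p = 1 \text{ for all } p \in L\}$. Every closed subgroup of $\TT^k$ has this form, $(L \cap L')^\perp = L^\perp L'^\perp$, and $\dim L^\perp = k - \rank L$. The subgroups of $\ZZ^k$ form a compact metrisable space under pointwise convergence of indicator functions.

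\begin{lem}\label{lem:subgroups}
\begin{enumerate}
\item If $L_n \to L$, then $L^\perp \subseteq \overline{\bigcup_n L_n^\perp}$.
\item Let $R \subseteq \TT^k$ be closed, and suppose that $z^n \in R$ for all $z \in R$ and $n \in \NN$. Then there is a finite set $\Ll$ of subgroups of $\ZZ^k$ such that $R = \bigcup_{L \in \Ll} L^\perp$, and such that every $L' \le \ZZ^k$ with $L'^\perp \subseteq R$ contains a member of $\Ll$.
\item For each $\eps > 0$ there exist $\delta > 0$ and $M \ge 1$ with the following property. If $Z \subseteq \TT^k$ is nonempty and $z^n \in B_\delta Z$ for all $z \in Z$ and $0 \le n \le M$, then $Z$ is $\eps$-close to a finite union of finite subgroups.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The Fourier transform of the normalised Haar measure of $L^\perp$ is the indicator function of $L$. So the Haar measures of the $L_n^\perp$ converge weak$^*$ to that of $L^\perp$. Now compare supports.

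(2) By (1), the family $\mathcal{F} = \{L : L^\perp \subseteq R\}$ is compact. Subgroups of $\ZZ^k$ are finitely generated, so each set $\{L' : L \subseteq L'\}$ is open. Choose a finite $\Ll \subseteq \mathcal{F}$ for which these sets cover $\mathcal{F}$. If $z \in R$, then the closure of $\{z^n : n \in \NN\}$ is a subgroup contained in $R$, and hence is contained in $L^\perp$ for some $L \in \Ll$.

(3) Otherwise there is a counterexample $Z_j$ for $\delta = 1/j$ and $M = j$, for every $j$. Along a subsequence, the closures of the $Z_j$ converge in the Hausdorff metric to a set $R$ that satisfies the hypothesis of (2). Each closed subgroup of $\TT^k$ is the limit of its $n!$-torsion subgroups. So some $Z_j$ is $\eps$-close to a finite union of finite subgroups, a contradiction.
\end{proof}

\begin{dfn}
A \emph{$k$-spectrum} is a nonempty, second-countable, locally compact, sober space $X$ with a jointly continuous action of $\TT^k$, such that every invariant open set is a union of compact invariant open sets. A \emph{rational} $k$-spectrum is a $k$-spectrum together with a \emph{base point} $o_t$ in each orbit $t$, such that each of the \emph{power maps}
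\[
\psi_n : X \to X, \qquad \psi_n(z \cdot o_t) = z^n \cdot o_t \qquad (n \in \NN)
\]
is continuous.
\end{dfn}

Let $X$ be a $k$-spectrum, and choose a point $o_t$ in each orbit $t$, using the base points if $X$ is rational. Define closed sets
\[
R(t,u) := \big\{z \in \TT^k : z \cdot o_t \in \overline{\{o_u\}}\big\}.
\]
Then
\begin{equation}\label{eq:transitive}
R(t,u) R(u,v) \subseteq R(t,v).
\end{equation}
In particular $R(t,t)$ is a closed subsemigroup of $\TT^k$, and hence a subgroup. Since $X$ is $T_0$, it is the stabiliser of $o_t$. We write $R(t,t) = P_t^\perp$ with $P_t \le \ZZ^k$.

Write $t \le u$ if $R(t,u) \ne \emptyset$. This is a partial order. Indeed, if $z \in R(t,u)$ and $w \in R(u,t)$, then $zw$ fixes $o_t$, so $o_t$ and $w \cdot o_u$ have the same closure, and $t = u$.

If $X$ is rational, then $\psi_n$ maps $\overline{\{o_u\}}$ into itself, so Lemma~\ref{lem:subgroups}(2) applies to $R(t,u)$. We fix a finite set $\Ll(t,u)$ as in that lemma, so that
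\begin{equation}\label{eq:R and L}
R(t,u) = \bigcup_{L \in \Ll(t,u)} L^\perp.
\end{equation}
By~\eqref{eq:transitive} we may replace each $L$ with $L \cap P_t \cap P_u$. So we assume that every member of $\Ll(t,u)$ is a subgroup of $P_t \cap P_u$.

Conversely, let $Y$ be a finite nonempty partially ordered set. A \emph{system} on $Y$ is a family of closed sets $R(t,u) \subseteq \TT^k$, nonempty exactly when $t \le u$, that satisfies~\eqref{eq:transitive}. Let $X(R) = \bigsqcup_{t \in Y} \TT^k/R(t,t)$, and let $o_t$ be the identity coset in the $t$th summand. For $F \subseteq X(R)$, put $F_t = \{z : z \cdot o_t \in F\}$. We declare $F$ closed if each $F_t$ is closed and $R(t,u) F_u \subseteq F_t$ for all $t, u$.

\begin{lem}\label{lem:systems}
If $R$ is a system, then $X(R)$ is a $k$-spectrum. It is rational, with base points $o_t$, if each $R(t,u)$ is a union of subgroups. Every $k$-spectrum with finitely many orbits is equivariantly homeomorphic to $X(R)$ for its own system $R$.
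\end{lem}
\begin{proof}
For $V \subseteq \TT^k$, let $W(t,V) = \bigcup_u R(t,u)^{-1} V \cdot o_u$. Every open set containing $V \cdot o_t$ contains $W(t,V)$, so $W(t,V)$ is compact if $V$ is compact. By~\eqref{eq:transitive} it is open if $V$ is open. Also $V' W(t,V) = W(t, V'V)$. Hence $X(R)$ is second countable and locally compact, and the action is continuous. Each invariant open set is a union of the compact open sets $W(t, \TT^k)$.

For closed $Z \subseteq \TT^k$, the closure of $Z \cdot o_u$ is $\bigcup_t R(t,u) Z \cdot o_t$. In particular $X(R)$ is $T_0$. An irreducible closed set $F$ is the closure of $F_u \cdot o_u$ for some $u$. By cutting $F_u$ repeatedly into finitely many closed pieces, we find closed sets $Z_n$ decreasing to a point $z$ such that $F_t = R(t,u) Z_n$ for all $t$ and $n$. Thus $F$ is the closure of $z \cdot o_u$, and $X(R)$ is sober.

If each $R(t,u)$ is closed under powers, then the preimage under $\psi_n$ of a closed set satisfies the definition of a closed set. So $X(R)$ is rational.

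Finally, let $X$ be a $k$-spectrum with finitely many orbits. Its closed sets are certainly closed in $X(R)$. If $F$ is closed in $X(R)$, then $F = \bigcup_u F_u \cdot \overline{\{o_u\}}$. This is closed in $X$, since the product of a compact subset of $\TT^k$ and a closed subset of $X$ is closed.
\end{proof}

\begin{dfn}\label{dfn:wall}
A rational $k$-spectrum with finitely many orbits satisfies the \emph{wall condition} if, whenever $t < u$ and $L \le P_t \cap P_u$ satisfy $L^\perp \subseteq R(t,u)$, we have
\[
\rank\big((P_t \cap P_u)/L\big) \le 1
\qquad\text{or}\qquad
L^\perp \subseteq \bigcup_{t < v < u} R(t,v) R(v,u).
\]
\end{dfn}

\section{Inclusions between primitive ideals}\label{sec:inclusions}

We now show that $k$-graph algebras give rise to $k$-spectra. An action $\gamma$ of $\TT^k$ on a $C^*$-algebra $A$ induces the action $z \cdot I = \gamma_z^{-1}(I)$ on $\Prim A$.

\begin{lem}\label{lem:AF core}
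Let $A$ be a nonzero separable $C^*$-algebra with a continuous action of $\TT^k$ whose fixed-point algebra is AF. Then $\Prim A$ is a $k$-spectrum.
\end{lem}
\begin{proof}
It is standard that $\Prim A$ is second countable, locally compact and sober, and that the action is continuous; see \cite{RW}. An invariant ideal has an approximate identity of fixed elements. So it is generated by an ideal of the fixed-point algebra, and hence by fixed projections. For each fixed projection $p$, the set $\{I : p \notin I\} = \{I : \|p + I\| \ge 1\}$ is invariant, open and compact.
\end{proof}

Given a normalised $\TT$-valued $2$-cocycle $c$ on a $k$-graph $\Lambda$, the twisted algebra $C^*(\Lambda, c)$ of \cite{KPS} is defined by the Cuntz--Krieger relations with $s_\mu s_\nu = c(\mu,\nu) s_{\mu\nu}$ in place of $s_\mu s_\nu = s_{\mu\nu}$. Its generators are nonzero, and it has a gauge action $\gamma_z(s_\lambda) = z^{d(\lambda)} s_\lambda$. The fixed-point algebra is the closure of the increasing union of the algebras $\clsp\{s_\mu s_\nu^* : d(\mu) = d(\nu) = n\one\}$, so it is AF. Thus Lemma~\ref{lem:AF core} applies to $C^*(\Lambda,c)$.

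For the untwisted algebra we use two known theorems. For $x \in \Lambda^\infty$, the set
\[
T(x) := \{v \in \Lambda^0 : v\Lambda x(n) \ne \emptyset \text{ for some } n\}
\]
is a maximal tail, and every maximal tail has this form \cite[Lemma~5.2]{CKSS}. We write $P_T$ for the periodicity group $\Per(\Lambda T)$ of a maximal tail $T$. For $z \in \TT^k$, let $I_{x,z}$ be the kernel of the representation $s_\lambda \xi_y = z^{d(\lambda)} \xi_{\lambda y}$ on the $\ell^2$-space of the shift-tail class of $x$. Then $w \cdot I_{x,z} = I_{x,wz}$.

\begin{thm}[{\cite[Theorem~5.3 and Corollary~5.4]{CKSS}}]\label{thm:CKSS}
The ideal $I_{x,z}$ depends only on $T = T(x)$ and the character $\chi : p \mapsto z^p$ of $P_T$. Denote it by $I_{T,\chi}$. Then $(T,\chi) \mapsto I_{T,\chi}$ is a bijection onto $\Prim C^*(\Lambda)$.
\end{thm}

So the orbits in $\Prim C^*(\Lambda)$ correspond to the maximal tails, and the stabiliser of $I_{T,\chi}$ is $P_T^\perp$.

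Say that a sequence $(y_n, w_n)$ in $\Lambda^\infty \times \TT^k$ \emph{tends to} $(x,z)$ if $y_n \to x$ and the following holds. Whenever $a, b \in \NN^k$ satisfy $\sigma^a(x) = \sigma^b(x)$, and $\eps > 0$, we have
\[
\sigma^a(y_n) \ne \sigma^b(y_n) \quad\text{or}\quad |w_n^{a-b} - z^{a-b}| < \eps
\]
for each sufficiently large $n$.

\begin{thm}[Christensen--Neshveyev]\label{thm:CN}
Let $\Omega \subseteq \Prim C^*(\Lambda)$. Then $I_{x,z} \in \overline{\Omega}$ if and only if some sequence $(y_n, w_n)$ with $I_{y_n, w_n} \in \Omega$ tends to $(x,z)$.
\end{thm}

This is the main theorem of \cite[Section~2]{CN} for the path groupoid of $\Lambda$, with convergence described by \cite[Corollary~2.2]{CN} using the bisections $Z(x(0,a), x(0,b))$.

\begin{thm}\label{thm:inclusions}
Let $\Lambda$ be a $k$-graph, and let $T$ and $S$ be maximal tails.
\begin{enumerate}
\item The space $\Prim C^*(\Lambda)$ is a rational $k$-spectrum with base points $I_{T,1}$.
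\item We have $R(T,S) \ne \emptyset$ if and only if $T \subseteq S$. If $T \subsetneq S$, then $R(T,S)$ is infinite.
\item If $T \subseteq S$, then there is a finite nonempty set $\Ll(T,S)$ of subgroups of $P_T \cap P_S$ such that $I_{S,\omega} \subseteq I_{T,\chi}$ if and only if $\chi|_L = \omega|_L$ for some $L \in \Ll(T,S)$.
\item If $\Lambda$ has finitely many maximal tails, then $F \subseteq \Prim C^*(\Lambda)$ is closed if and only if it is upward closed under inclusion and each set $\{\chi : I_{T,\chi} \in F\}$ is closed in $\widehat{P_T}$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) We have $\psi_m(I_{x,z}) = I_{x,z^m}$. If $(y_n, w_n)$ tends to $(x,z)$, then $(y_n, w_n^m)$ tends to $(x, z^m)$. So Theorem~\ref{thm:CN} gives $\psi_m(\overline\Omega) \subseteq \overline{\psi_m(\Omega)}$ for all $\Omega$, and $\psi_m$ is continuous.

(2) Since $T = \{v : s_v \notin I_{T,\chi}\}$, if $R(T,S) \ne \emptyset$ then $T \subseteq S$. Suppose that $T \subseteq S$, and choose $x, y$ with $T(x) = T$ and $T(y) = S$. Joining $x(0, n\one)$ to a shift of $y$ gives paths $y_n \to x$ with $T(y_n) = S$. Pass to a subsequence such that each equation $\sigma^a(y_n) = \sigma^b(y_n)$ either holds for all large $n$ or fails for all large $n$. The differences $a - b$ for which it holds form a subgroup $L$, and $(y_n, 1)$ tends to $(x,z)$ for each $z \in L^\perp$. So $L^\perp \subseteq R(T,S)$.

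If $L^\perp$ is finite, then there are $a, b$ with $a - b \ge \one$ such that $\sigma^a(y_n) = \sigma^b(y_n)$ for large $n$, and hence $\sigma^a(x) = \sigma^b(x)$. A path satisfying this equation is determined by its initial segment of degree $a$. So $y_n = x$ for large $n$, and $S = T$.

Statement (3) is now~\eqref{eq:R and L}, and (4) follows from Lemma~\ref{lem:systems}.
\end{proof}

\section{Slices and labelled Bratteli diagrams}\label{sec:slices}

Let $\Lambda$ be a $(k+1)$-graph and $c$ a $2$-cocycle on $\Lambda$. We say that $C^*(\Lambda,c)$ \emph{realises} a $k$-spectrum $X$ if there is a homeomorphism $\Prim C^*(\Lambda,c) \to X$ that is equivariant with respect to a continuous surjective homomorphism $\TT^{k+1} \to \TT^k$. This section is devoted to the following theorem. For $k = 0$ its proof recovers the theorem of Bratteli and Elliott \cite{BE}.

\begin{thm}\label{thm:realise}
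Every $k$-spectrum $X$ is realised by $C^*(\Lambda,c)$ for some $(k+1)$-graph $\Lambda$ and $2$-cocycle $c$. If $X$ is rational, we can take $c = 1$.
\end{thm}

A \emph{labelled diagram} consists of disjoint finite nonempty sets $V_1, V_2, \dots$ and finite sets $R_{vw} \subseteq \TT^k$ for $v \in V_n$ and $w \in V_{n+1}$, such that for each $v$ some $R_{vw}$ is nonempty. It is \emph{rational} if each $R_{vw}$ is a union, possibly empty, of subgroups. A \emph{compatible family} is a family of closed sets $Z_v \subseteq \TT^k$ such that
\begin{equation}\label{eq:compatible}
Z_v = \bigcup_{w \in V_{n+1}} R_{vw}^{-1} Z_w \quad\text{for all $n$ and all } v \in V_n.
\end{equation}
Compatible families are ordered by inclusion, and $\TT^k$ acts on them by translation.

\begin{prop}\label{prp:diagram}
For each labelled diagram there are a $(k+1)$-graph $\Lambda$, a $2$-cocycle $c$, and an order isomorphism from the closed subsets of $\Prim C^*(\Lambda,c)$ to the compatible families, which carries the action of $(z_0,z) \in \TT \times \TT^k$ to translation by $z$. If the diagram is rational, we can take $c = 1$.
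\end{prop}
\begin{proof}
We define a directed graph $E$ with vertices $\bigcup_n V_n$, labels $\zeta_e \in \TT^k$ on its edges, and an action of $\ZZ^k$ on $E$ that fixes the vertices.

In general, let $vE^1w$ contain one edge with label $\zeta$ for each $\zeta \in R_{vw}$, and let $\ZZ^k$ act trivially. If the diagram is rational, write instead $R_{vw} = \bigcup_i L_i^\perp$ for finitely many subgroups $L_i$ of finite index. Let $vE^1w = \bigsqcup_i \ZZ^k/L_i$, let $\ZZ^k$ act by translation, and let every label be $1$.

In both cases let $\Lambda = E^* \times \NN^k$ be the crossed-product graph of \cite{FPS}, in which
\[
d(\mu,m) = (|\mu|, m) \quad\text{and}\quad (\mu,m)(\nu,n) = (\mu\,(m\cdot\nu), m+n).
\]
Put $c((\mu,m),(\nu,n)) = \zeta_\nu^{-m}$, where $\zeta_\nu$ is the product of the labels along $\nu$. This is a normalised $2$-cocycle because $\nu \mapsto \zeta_\nu$ is multiplicative and $\ZZ^k$-invariant. Let $A = C^*(\Lambda,c)$, and write $s_\mu = s_{(\mu,0)}$.

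The only path of degree $(0,m)$ with range $v$ is $(v,m)$. So $m \mapsto s_{(v,m)}$ extends to a unitary representation $U_v$ of $\ZZ^k$ in $s_v A s_v$. Its spectrum is nonempty and, by the gauge action, translation invariant; so it is $\TT^k$. The relations give
\begin{equation}\label{eq:U}
U_v^m = \sum_{e \in vE^1} \zeta_e^{-m} s_{m\cdot e} U_{s(e)}^m s_e^*.
\end{equation}
Hence the algebras
\[
A_n := \clsp\{s_\mu U_v^m s_\nu^* : v \in V_n,\ \mu,\nu \in E^*v,\ m \in \ZZ^k\} \cong \bigoplus_{v \in V_n} M_{E^*v}(C(\TT^k))
\]
increase with $n$, and their union is dense. The ideals $I$ of $A$ therefore correspond, by $I_n = I \cap A_n$, to the sequences of ideals $I_n$ of $A_n$ with $I_n = I_{n+1} \cap A_n$.

An ideal of $A_n$ corresponds to a family of closed sets $(Z_v)_{v \in V_n}$, where $Z_v$ is the spectrum of $U_v$ in the quotient. Equation~\eqref{eq:U} identifies $U_v$ with $\bigoplus_w W_{vw} \otimes U_w$, where $W_{vw}^m \delta_e = \zeta_e^{-m} \delta_{m\cdot e}$ on $\ell^2(vE^1w)$. In both cases the spectrum of $W_{vw}$ is $R_{vw}^{-1}$. So the condition $I_n = I_{n+1} \cap A_n$ is~\eqref{eq:compatible}.

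This gives an order-reversing bijection from ideals to compatible families, and hence the required order isomorphism. It is equivariant because $\gamma_{(z_0,z)}(U_v^m) = z^m U_v^m$.
\end{proof}

Fix a $k$-spectrum $X$ for the rest of the section. We prove the two statements of Theorem~\ref{thm:realise} together, and refer to them as the general case and the rational case. A \emph{centre} is any point of $X$ in the general case, and a base point in the rational case. For $N \subseteq X$ and $x \in X$, write
\[
N[x] := \{z \in \TT^k : z \cdot x \in N\}.
\]

An \emph{$\eps$-slice} at a centre $o$ is a pair $(N,K)$, with $N$ open and $K$ compact, such that
\[
o \in N \subseteq K \subseteq B_\eps N.
\]
In the rational case we also require that, for each base point $o'$, the set $N[o']$ is either empty or $\eps$-close to a finite union of finite subgroups.

\begin{lem}\label{lem:slices}
Let $o$ be a centre, let $O$ be an open neighbourhood of $o$, and let $\eps > 0$. Then there is an $\eps$-slice $(N,K)$ at $o$ with $K \subseteq O$.
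\end{lem}
\begin{proof}
We first observe that if $U$ is open and $x \in U$, then there are an open set $N'$ and a compact set $K'$ such that
\begin{equation}\label{eq:small pair}
x \in N' \subseteq K' \subseteq U \quad\text{and}\quad \TT^k N' = \TT^k K'.
\end{equation}
To see this, choose a compact invariant open set $W$ with $x \in W \subseteq \TT^k U$. The translates of the interiors of the compact subsets of $U \cap W$ cover $W$. So finitely many such compact sets suffice, and we may assume that one of them is a neighbourhood of $x$. Let $K'$ be their union, and $N'$ the union of their interiors. Then $\TT^k N' = W = \TT^k K'$.

In the rational case, take $\delta \le \eps$ and $M$ as in Lemma~\ref{lem:subgroups}(3), and put $\Psi(Q) = \bigcup_{n=0}^M \psi_n(Q)$ for $Q \subseteq X$. In the general case, put $\delta = \eps$ and $\Psi(Q) = Q$. In both cases $Q \subseteq \Psi(Q) \subseteq \TT^k Q$, and $\Psi$ preserves compactness. It suffices to find an open $N$ and a compact $K$ with
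\begin{equation}\label{eq:goal}
o \in N \subseteq K \subseteq O \quad\text{and}\quad \Psi(K) \subseteq B_\delta N.
\end{equation}
Indeed, then $K \subseteq B_\eps N$; and in the rational case $z \in N[o']$ implies $z^n \in B_\delta N[o']$ for $n \le M$, so Lemma~\ref{lem:subgroups}(3) applies.

Call a subset of $\TT^k$ \emph{separated} if its distinct points are at distance at least $\delta$. Let $J$ be the largest size of a separated set. The power maps are continuous and fix the base points, so there are open neighbourhoods $O_0 \subseteq \dots \subseteq O_J = O$ of $o$ with $\Psi(O_j) \subseteq O_{j+1}$.

We construct open sets $N_j$ and compact sets $K_j$, possibly empty, with $N_j \subseteq K_j \subseteq O_j$ for $0 \le j \le J$. Writing $N_{\le j} = N_0 \cup \dots \cup N_j$, we require that
\begin{enumerate}
\item[(a)] for each $x \in \TT^k K_j$, the set $N_{\le j}[x]$ contains a separated set of size $j+1$;
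\item[(b)] $\Psi(K_j) \subseteq B_\delta N_{\le j} \cup N_{j+1}$ for $j < J$.
\end{enumerate}
Obtain $(N_0, K_0)$ by applying~\eqref{eq:small pair} to $o \in O_0$.

Suppose that the sets have been chosen up to stage $j < J$. The set $D = \Psi(K_j) \setminus B_\delta N_{\le j}$ is compact and contained in $O_{j+1} \cap \TT^k K_j$. Given $x \in D$, choose a separated set $\{z_0, \dots, z_j\} \subseteq N_{\le j}[x]$. Since $x \notin B_\delta N_{\le j}$, no $z_i$ lies in $B_\delta$, so $\{z_0, \dots, z_j, 1\}$ is a separated set of size $j+2$. Apply~\eqref{eq:small pair} to $x$ and
\[
U = O_{j+1} \cap \bigcap_{i=0}^j z_i^{-1} N_{\le j}.
\]
For $x' \in N'$, the set $(N_{\le j} \cup N')[x']$ contains $z_0, \dots, z_j, 1$. So for every $x' \in \TT^k K' = \TT^k N'$ it contains a translate of these points. Cover $D$ by finitely many of the sets $N'$. Let $N_{j+1}$ be their union, and $K_{j+1}$ the union of the corresponding sets $K'$. Then (a) holds for $j+1$, and (b) holds for $j$.

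By (a) and the choice of $J$, we have $K_J = \emptyset$. So by (b), the sets $N = \bigcup_j N_j$ and $K = \bigcup_j K_j$ satisfy~\eqref{eq:goal}.
\end{proof}

Put $\eps_n = 2^{-n}$.

\begin{lem}\label{lem:build}
There is a labelled diagram, rational in the rational case, together with an $\eps_n$-slice $(N_v, K_v)$ at a centre $o_v$ for each $v \in V_n$, with the following properties.
\begin{enumerate}
\item For $v \in V_n$ and $w \in V_{n+1}$, the sets $R_{vw}$ and $N_v[o_w]$ are $\eps_n$-close, and $R_{vw} K_w \subseteq B_{\eps_n} N_v$.
\item For $v \in V_n$, we have $K_v \subseteq \bigcup_{w \in V_{n+1}} B_{2\eps_n} R_{vw} N_w$.
\item If $U$ is open and $x \in U$, then for all large $n$ there exist $v \in V_n$ and $z \in \TT^k$ with $x \in z N_v \subseteq U$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $X$ is second countable and locally compact, there are compact sets $Q_j$ and open sets $O_j \supseteq Q_j$, for $j \ge 1$, such that whenever $U$ is open and $x \in U$ we have $x \in Q_j \subseteq O_j \subseteq U$ for some $j$. To obtain (3), we arrange that
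\begin{enumerate}
\item[(3$'$)] for $j \le n$, the set $Q_j$ is covered by sets $zN_v \subseteq O_j$ with $v \in V_n$.
\end{enumerate}
Every point is a translate of a centre. So Lemma~\ref{lem:slices} and compactness provide a finite nonempty family $V_1$ of $\eps_1$-slices satisfying (3$'$).

Suppose that $V_n$ has been chosen. For each $v \in V_n$ and each centre $o$, choose a finite set $R_v(o)$ that is $\eps_n$-close to $N_v[o]$. In the rational case, choose it to be a union of subgroups. Call an $\eps_{n+1}$-slice $(N,K)$ at $o$ \emph{admissible} if $R_v(o) K \subseteq B_{\eps_n} N_v$ for all $v \in V_n$. Each finite set $R_v(o) \cdot o$ lies in the open set $B_{\eps_n} N_v$, and $V_n$ is finite. So by Lemma~\ref{lem:slices}, every neighbourhood of $o$ contains an admissible slice at $o$.

Let $v \in V_n$ and $x \in K_v$, and write $x = z \cdot o$ with $o$ a centre. Since $K_v \subseteq B_{\eps_n} N_v$, we have $z \in B_{\eps_n} N_v[o] \subseteq B_{2\eps_n} R_v(o)$. Thus $x$ lies in the open set $B_{2\eps_n} R_v(o) N$ for any admissible slice $(N,K)$ at $o$. By compactness of the $K_v$ and of $Q_1, \dots, Q_{n+1}$, there is a finite family $V_{n+1}$ of admissible slices for which (2) and (3$'$) hold, where $R_{vw} := R_v(o_w)$. Property (1) holds by construction, and (2) shows that for each $v$ some $R_{vw}$ is nonempty.
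\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realise}]
Take the diagram of Lemma~\ref{lem:build}. An isomorphism between the lattices of closed sets of two sober spaces is induced by a unique homeomorphism. So by Proposition~\ref{prp:diagram}, it suffices to find an equivariant order isomorphism from the closed subsets of $X$ to the compatible families.

For $v \in V_n$ and $w \in V_m$ with $m \ge n$, let $R_{vw}$ be the union of the products $R_{v_n v_{n+1}} \cdots R_{v_{m-1} v_m}$ over all choices of $v_i \in V_i$ with $v_n = v$ and $v_m = w$. In particular $R_{vv} = \{1\}$. Iterating Lemma~\ref{lem:build}(1) and (2) gives
\begin{equation}\label{eq:iterated}
R_{vw} K_w \subseteq B_{2\eps_n} N_v
\quad\text{and}\quad
K_v \subseteq \bigcup_{w \in V_m} B_{4\eps_n} R_{vw} N_w.
\end{equation}
For a closed set $F \subseteq X$, a vertex $v \in V_n$ and $m \ge n$, put
\[
Z_v^m(F) := \bigcup_{w \in V_m} R_{vw}^{-1} \{z : zN_w \cap F \ne \emptyset\}.
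\]
So $Z_v^n(F) = \{z : zN_v \cap F \ne \emptyset\}$. By Lemma~\ref{lem:build}(1) and (2), the sets $Z_u^m(F)$ and $Z_u^{m+1}(F)$ are $2\eps_m$-close for $u \in V_m$. Multiplying by $R_{vu}^{-1}$ and taking the union over $u$ shows that $Z_v^m(F)$ and $Z_v^{m+1}(F)$ are $2\eps_m$-close.

Hence, as $m \to \infty$, the closures of the $Z_v^m(F)$ converge in the Hausdorff metric to a closed set $Z_v(F)$, which is $5\eps_n$-close to $Z_v^n(F)$. (If one of these sets is empty, then they all are.) Passing to the limit in $Z_v^m(F) = \bigcup_{w \in V_{n+1}} R_{vw}^{-1} Z_w^m(F)$ shows that $Z(F) = (Z_v(F))_v$ is compatible. The map $F \mapsto Z(F)$ preserves order and is equivariant.

Next suppose that $Z(F) \subseteq Z(F')$, and that there is a point $x \in F \setminus F'$. Choose $\delta > 0$ and an open set $U \ni x$ with $B_\delta U \cap F' = \emptyset$. By Lemma~\ref{lem:build}(3), there exist $n$ with $10\eps_n < \delta$, a vertex $v \in V_n$ and $z \in \TT^k$ such that $x \in zN_v \subseteq U$. Then
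\[
z \in Z_v^n(F) \subseteq B_{5\eps_n} Z_v(F) \subseteq B_{5\eps_n} Z_v(F') \subseteq B_{10\eps_n} Z_v^n(F').
\]
So $B_\delta z N_v$ meets $F'$, a contradiction. Thus $Z(F) \subseteq Z(F')$ implies $F \subseteq F'$.

It remains to prove surjectivity. Given a compatible family $(Z_v)$, let
\[
F := X \setminus \bigcup\big\{\zeta N_u : l \ge 1,\ u \in V_l,\ \zeta \notin B_{5\eps_l} Z_u\big\}.
\]
Fix $v \in V_n$. By definition, $Z_v^n(F) \subseteq B_{5\eps_n} Z_v$. We claim that for each $z \in Z_v$ the compact set $Q = z \overline{B_{2\eps_n}} K_v$ meets $F$.

Suppose not. Then $Q$ is covered by finitely many of the sets $\zeta N_u$ in the definition of $F$. Choose $m$ larger than $n$ and than the levels of all these $u$. By compatibility, there exist $w \in V_{m+1}$ and $z' \in Z_w \cap zR_{vw}$. By~\eqref{eq:iterated}, $z' \cdot o_w \in Q$. So $z' \cdot o_w \in \zeta N_u$ for some $u \in V_l$ with $l < m$ and some $\zeta \notin B_{5\eps_l} Z_u$. By~\eqref{eq:iterated} again, $z' \cdot o_w \in \zeta B_{4\eps_l} R_{uu'} N_{u'}$ for some $u' \in V_m$. Lemma~\ref{lem:build}(1) now gives
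\[
z' \in \zeta B_{4\eps_l} R_{uu'} N_{u'}[o_w]
 \subseteq \zeta B_{4\eps_l} R_{uu'} B_{\eps_m} R_{u'w}
 \subseteq \zeta B_{5\eps_l} R_{uw}.
\]
Hence $\zeta \in B_{5\eps_l} R_{uw}^{-1} Z_w \subseteq B_{5\eps_l} Z_u$. This contradiction proves the claim.

Since $Q \subseteq z B_{3\eps_n} N_v$, the claim gives $Z_v \subseteq B_{3\eps_n} Z_v^n(F)$. So $Z_v$ and $Z_v^n(F)$ are $5\eps_n$-close for all $n$ and $v \in V_n$. By compatibility, $Z_v$ and $Z_v^m(F)$ are then $5\eps_m$-close for all $m \ge n$. Therefore $Z_v = Z_v(F)$.
\end{proof}

\section{Two-sided paths and walls}\label{sec:walls}

In this section $\Lambda$ is a finite $k$-graph. We compute $R(T,S)$ from the two-sided paths that pass from $T$ to $S$. An element of $P_T \cap P_S$ can alter such a path only near the place where it passes from one tail to the other, which we think of as a wall. The point of the following theorem is that a wall of bounded thickness cannot support a free action of $\ZZ^2$.

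\begin{thm}\label{thm:wall}
If $\Lambda$ is a finite $k$-graph, then $\Prim C^*(\Lambda)$ has finitely many orbits and satisfies the wall condition.
\end{thm}

Let $\Delta$ be the compact metrisable space of two-sided infinite paths of $\Lambda$, with its shift action $\sigma$ of $\ZZ^k$ \cite{KP2}. For $y \in \Delta$, put $y_j = y(j\one, (j+1)\one)$. The factorisation property shows that $y \mapsto (y_j)_{j \in \ZZ}$ identifies $\Delta$ with the space of two-sided composable sequences in $\Lambda^\one$. Writing $|p| = \max_i |p_i|$, it also shows that
\begin{equation}\label{eq:local}
(\sigma^p y)_j \text{ depends only on } y_{j-|p|}, \dots, y_{j+|p|}.
\end{equation}

Call a strongly connected component of $\Lambda$ \emph{essential} if it contains a cycle of degree $j\one$ for some $j \ge 1$. Every finite path in an essential component is a segment of a cycle of degree at least $\one$, and so extends to a two-sided path in that component.

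Each $x \in \Lambda^\infty$ eventually remains in an essential component $C$, and then $T(x) = \{v : v\Lambda C \ne \emptyset\}$. So there is a bijection $T \mapsto C_T$ from maximal tails to essential components. In particular, there are finitely many maximal tails.

By \cite[Lemmas~4.3(1) and~4.6]{CKSS}, applied to $\Lambda T$, elements $a,b \in \NN^k$ satisfy $a - b \in P_T$ if and only if $\sigma^a(x) = \sigma^b(x)$ for every infinite path $x$ in $C_T$. Hence
\begin{equation}\label{eq:kernel}
P_T = \{p \in \ZZ^k : \sigma^p y = y \text{ for every two-sided path $y$ in } C_T\}.
\end{equation}
Let $\Delta(T,S)$ be the shift-invariant set of those $y \in \Delta$ such that $y(j\one) \in C_T$ for $j \ll 0$ and $y(j\one) \in C_S$ for $j \gg 0$. For such $y$, put
\[
L(y) := \Stab(y) \cap P_T \cap P_S, \quad\text{where } \Stab(y) = \{p : \sigma^p y = y\}.
\]

\begin{prop}\label{prp:formula}
For all maximal tails $T$ and $S$, we have
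\[
R(T,S) = \overline{\bigcup_{y \in \Delta(T,S)} L(y)^\perp}.
\]
\end{prop}
\begin{proof}
Let $y \in \Delta(T,S)$. Choose $j_n \to \infty$ such that the restrictions $x_n \in \Lambda^\infty$ of the paths $\sigma^{-j_n\one} y$ converge, say to $x$. Then $T(x_n) = S$, and $x$ lies in $C_T$. If $\sigma^a(x_n) = \sigma^b(x_n)$ for infinitely many $n$, then $a - b \in \Stab(y)$. So $(x_n, 1)$ tends to $(x,z)$ for each $z \in \Stab(y)^\perp$, and Theorem~\ref{thm:CN} gives $\Stab(y)^\perp \subseteq R(T,S)$. By~\eqref{eq:transitive}, $L(y)^\perp = P_T^\perp \Stab(y)^\perp P_S^\perp$ is also contained in the closed set $R(T,S)$.

Conversely, let $z \in R(T,S)$, and fix an infinite path $x$ in $C_T$. By Theorems~\ref{thm:CKSS} and~\ref{thm:CN}, there is a sequence $(x_n, w_n)$ tending to $(x,z)$ with $T(x_n) = S$ and $w_n \in P_S^\perp$. We may assume that $x_n(0) = x(0)$, and extend $x_n$ backwards within $C_T$ to a path $y^n \in \Delta(T,S)$. Pass to a subsequence such that $L(y^n)$ converges to some $L$.

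Let $p \in L$, and write $p = a - b$ with $a, b \in \NN^k$. Since $p \in P_T$, we have $\sigma^a(x) = \sigma^b(x)$. For large $n$ we have $\sigma^a(x_n) = \sigma^b(x_n)$, so $w_n^p \to z^p$. Since $p \in P_S$, each $w_n^p = 1$, and so $z^p = 1$. Thus $z \in L^\perp$, and Lemma~\ref{lem:subgroups}(1) completes the proof.
\end{proof}

Now fix maximal tails $T \subsetneq S$, and put
\[
P := P_T \cap P_S, \qquad D := \bigcup_{T \subsetneq U \subsetneq S} R(T,U) R(U,S).
\]
The set $D$ is closed. For $y \in \Delta(T,S)$, let $h(y)$ be the largest $j$ such that $y(j\one) \in C_T$.

\begin{lem}\label{lem:thick}
There exists $\ell \ge 1$ such that if $y \in \Delta(T,S)$ and $L(y)^\perp \not\subseteq D$, then
\begin{equation}\label{eq:thin}
y(j\one) \in C_S \quad\text{for all } j \ge h(y) + \ell.
\end{equation}
\end{lem}
\begin{proof}
There are finitely many groups $L_1 \cap L_2$ with $L_1 \in \Ll(T,U)$, $L_2 \in \Ll(U,S)$ and $T \subsetneq U \subsetneq S$. Choose $\rho \in \NN$ such that each is generated by its elements $p$ with $|p| \le \rho$.

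Suppose that $y_{i-\rho}, \dots, y_{i+\rho}$ all lie in an essential component $C_U$ other than $C_T$ and $C_S$. Then $T \subsetneq U \subsetneq S$. Choose $y' \in \Delta(T,U)$ with $y'_j = y_j$ for $j \le i + \rho$, and $y'' \in \Delta(U,S)$ with $y''_j = y_j$ for $j \ge i - \rho$. By Proposition~\ref{prp:formula} and the last clause of Lemma~\ref{lem:subgroups}(2), there are $L_1 \in \Ll(T,U)$ and $L_2 \in \Ll(U,S)$ with $L_1 \subseteq L(y')$ and $L_2 \subseteq L(y'')$. On each interval of $2\rho + 1$ indices, $y$ agrees with $y'$ or with $y''$. So by~\eqref{eq:local}, each $p \in L_1 \cap L_2$ with $|p| \le \rho$ fixes $y$. Hence $L_1 \cap L_2 \subseteq L(y)$, and $L(y)^\perp \subseteq L_1^\perp L_2^\perp \subseteq D$, contrary to hypothesis.

The sequence $y(j\one)$ visits each component during a single interval. We have just shown that it spends at most $2\rho+1$ steps in each essential component other than $C_T$ and $C_S$. It visits each vertex of an inessential component at most once. So $\ell = (2\rho+1)|\Lambda^0| + 1$ will do.
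\end{proof}

Call $y \in \Delta(T,S)$ \emph{thin} if $\sigma^p y$ satisfies~\eqref{eq:thin} for every $p \in P$. If $y$ satisfies~\eqref{eq:thin} and $p \in P$, then \eqref{eq:local} and~\eqref{eq:kernel} give
\begin{equation}\label{eq:near wall}
\begin{gathered}
(\sigma^p y)_j = y_j \quad\text{whenever } |j - h(y)| \ge \ell + |p|,\\
\text{and}\quad |h(\sigma^p y) - h(y)| \le \ell + |p|.
\end{gathered}
\end{equation}

The colouring in the next proof is the familiar one which shows that a lamplighter group has asymptotic dimension one.

\begin{lem}\label{lem:hex}
If $y$ is thin, then $\rank(P/L(y)) \le 1$.
\end{lem}
\begin{proof}
Otherwise there are $p, q \in P$ such that the paths $y^g = \sigma^{g_1 p + g_2 q} y$, for $g \in \ZZ^2$, are all distinct. Put $\kappa = \ell + |p| + |q|$ and $\beta(g) = \lfloor h(y^g)/\kappa \rfloor$. Colour $g$ by the parity of $\beta(g)$.

Call $g$ and $g'$ adjacent if $|g - g'| = 1$. In this case~\eqref{eq:near wall} gives $|\beta(g) - \beta(g')| \le 1$. So on a connected monochromatic set $G$, the function $\beta$ has a constant value $b$. By~\eqref{eq:near wall} again, the paths $y^g$ with $g \in G$ all agree outside the interval $((b-1)\kappa, (b+2)\kappa)$. Since they are distinct, $|G| \le |\Lambda^\one|^{3\kappa}$.

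However, the Hex theorem \cite{Gale} says that every two-colouring of an $n \times n$ square in $\ZZ^2$ has a connected monochromatic set that meets two opposite sides. For large $n$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wall}]
Let $\Theta$ be the set of thin $y$ with $h(y) = 0$. We claim that $\bigcup_{y \in \Theta} L(y)^\perp$ is closed. Suppose that $y^n \in \Theta$, that $z_n \in L(y^n)^\perp$ and that $z_n \to z$. We may assume that $y^n \to y$ in $\Delta$. Then $y \in \Delta(T,S)$, $h(y) = 0$, and $y$ satisfies~\eqref{eq:thin}. For $p \in P$ we have $\sigma^p y^n \to \sigma^p y$, so $h(\sigma^p y^n) = h(\sigma^p y)$ for large $n$. Hence $\sigma^p y$ satisfies~\eqref{eq:thin}, and $y \in \Theta$.

By~\eqref{eq:local} and~\eqref{eq:near wall}, whether a given $p \in P$ fixes an element of $\Theta$ is decided by a fixed finite set of coordinates. So each $p \in L(y)$ belongs to $L(y^n)$ for large $n$. Therefore $z \in L(y)^\perp$, which proves the claim.

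The group $L(y)$ is unchanged by shifts of $y$. So Lemma~\ref{lem:thick} shows that $L(y)^\perp \subseteq D$ whenever $y$ is not thin. Each thin path has a shift in $\Theta$. By Proposition~\ref{prp:formula} and the claim,
\[
R(T,S) = D \cup \bigcup_{y \in \Theta} L(y)^\perp.
\]

Now let $L \le P$ satisfy $L^\perp \subseteq R(T,S)$ and $\rank(P/L) \ge 2$. By Lemma~\ref{lem:hex}, $\dim L(y)^\perp < \dim L^\perp$ for each $y \in \Theta$. So $L^\perp \cap L(y)^\perp$ is null for the Haar measure of $L^\perp$. Since $\ZZ^k$ has countably many subgroups, the closed set $D \cap L^\perp$ has full measure in $L^\perp$. Hence $L^\perp \subseteq D$.
\end{proof}

\section{Finite graphs from shifts of finite type}\label{sec:sft}

We now show that the wall condition is the only further obstruction for finite graphs.

\begin{thm}\label{thm:finite}
Let $X$ be a rational $k$-spectrum that has finitely many orbits and satisfies the wall condition. Then $X$ is realised by $C^*(\Lambda)$ for some finite $(k+1)$-graph $\Lambda$.
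\end{thm}

We first convert commuting automorphisms of a shift of finite type into a higher-rank graph. The idea of composing an automorphism with a large power of the shift comes from Nasu's textile systems \cite{Nasu} and from Boyle and Lind \cite{BL}; see also \cite{ES} for the relation between $k$-graphs and commuting cellular automata. We prove the version that we need.

\begin{lem}\label{lem:sft}
Let $\Sigma$ be a nonempty two-sided shift space on a finite alphabet, defined by a list of allowed words of length two. Let $\tau$ be the left shift, and let $\phi$ be an action of $\ZZ^k$ on $\Sigma$ by homeomorphisms that commute with $\tau$. For a sufficiently large integer $q$, put
\[
\theta^{(n_0, p)} = \tau^{n_0 + q(p_1 + \dots + p_k)} \phi^p \quad\text{and}\quad \xi(y) = y|_{[0,2q)}.
\]
Then there is a finite $(k+1)$-graph $\Lambda$ whose paths of degree $n$ are the arrays $(\xi(\theta^m y))_{0 \le m \le n}$ with $y \in \Sigma$. The map $y \mapsto (\xi(\theta^m y))_{m \in \ZZ^{k+1}}$ identifies $(\Sigma, \theta)$ with the two-sided path space $(\Delta, \sigma)$.
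\end{lem}
\begin{proof}
By uniform continuity, if $q \ge 1$ is large enough then each $(\phi^{\pm e_i} y)_j$ depends only on $y|_{[j-q, j+q]}$. Let $\theta_0, \dots, \theta_k$ be the generators of $\theta$. Then $(\theta_i y)_j$ depends only on $y|_{[j, j+2q]}$, and $(\theta_i^{-1} y)_j$ only on $y|_{[j-2q, j]}$. So each $\theta_i$ preserves agreement on $[0,\infty)$, and each $\theta_i^{-1}$ preserves agreement on $(-\infty, 2q)$. If $\xi(y) = \xi(y')$, write $[y,y']$ for the element of $\Sigma$ that agrees with $y$ on $[0,\infty)$ and with $y'$ on $(-\infty,2q)$.

We claim that if $\xi(\theta^m y) = \xi(\theta^m y')$ for all $m$ on some increasing lattice path from $0$ to $n$, then the same holds for all $0 \le m \le n$. Put $y'' = [y,y']$. Then $\theta^m y''$ agrees with $\theta^m y$ on $[0,\infty)$ for all $m \ge 0$.

We show by induction along the lattice path that $\theta^m y''$ agrees with $\theta^m y'$ on $(-\infty, 2q)$. If this holds at $m$, and $m'$ is the next point, then $\theta^{m'} y''$ and $\theta^{m'} y'$ agree on $(-\infty, 0)$. They also agree on $[0,2q)$, where both agree with $\theta^{m'} y$. So the agreement holds at $n$. Applying $\theta^{m-n}$ gives it for all $0 \le m \le n$. Hence $\xi(\theta^m y) = \xi(\theta^m y'') = \xi(\theta^m y')$, which proves the claim.

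Define the range and source of an array to be its entries at $0$ and at $n$. Suppose that $\lambda \in \Lambda^m$ comes from $y$, that $\mu \in \Lambda^n$ comes from $y'$, and that $s(\lambda) = r(\mu)$. Then $\theta^{-m}[y', \theta^m y]$ gives an array in $\Lambda^{m+n}$ that restricts to $\lambda$ on $[0,m]$ and to a translate of $\mu$ on $[m,m+n]$. By the claim it is the only such array, and we call it $\lambda\mu$. Uniqueness gives associativity, and restriction gives the factorisation property. Each $\Lambda^n$ is finite, and there are no sources.

A two-sided path is an array on $\ZZ^{k+1}$ whose restriction to each box comes from a point of $\Sigma$. By compactness the whole array comes from a point of $\Sigma$. This point is unique because $\theta_0 = \tau$.
\end{proof}

In the proof of Theorem~\ref{thm:finite}, each wall is a particle that runs back and forth between two fixed markers, so that different walls never collide. This is a form of the conveyor-belt technique of symbolic dynamics; see, for example, \cite{CS}.

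\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $Y$ be the set of orbits of $X$, and let $R$ be its system.

\emph{Step 1: the data.} We choose a finite set of indices $e$. Each has orbits $t_e \le u_e$, a finite abelian group $F_e$, and a homomorphism $(g_e, f_e) : \ZZ^k \to \ZZ \times F_e$ with kernel $L_e$. We call $e$ a \emph{loop at $t$} if $t_e = u_e = t$. We require that
\begin{enumerate}
\item[(a)] there is at least one loop at each $t$, and the intersection of the $L_e$ over the loops at $t$ is $P_t$;
\item[(b)] $L_e^\perp \subseteq R(t_e,u_e)$ for all $e$;
\item[(c)] for $t < u$, the set $R(t,u)$ is the union of the sets $R(t,v)R(v,u)$ with $t < v < u$ and the groups $(L_e \cap P_t \cap P_u)^\perp$ with $(t_e,u_e) = (t,u)$.
\end{enumerate}

For the loops at $t$, write $\ZZ^k/P_t \cong \ZZ^r \times F$ with $F$ finite, and use the projections onto $F$ and onto each copy of $\ZZ$.

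For $t < u$, take one index $e$ for each $L \in \Ll(t,u)$ such that $(P_t \cap P_u)/L$ has rank at most one. Write $\ZZ^k/L \cong \ZZ^r \times F_e$ with $F_e$ finite. The image of $P_t \cap P_u$ in $\ZZ^r$ is cyclic, so some homomorphism $\ZZ^r \to \ZZ$ is injective on it. The resulting map $\ZZ^k \to \ZZ \times F_e$ has kernel $L_e \supseteq L$ with $L_e \cap P_t \cap P_u = L$. So (b) holds, and (c) follows from~\eqref{eq:R and L} and the wall condition.

\emph{Step 2: the shift space.} The alphabet consists of a marker $\#_t$ for each $t \in Y$, letters $a_e$ and $b_e$ for each $e$, and \emph{$e$-particles} $(e, \pm, \alpha)$ with $\alpha \in F_e$. The allowed words are
\begin{gather*}
\#_t\#_t, \qquad
\#_{t_e} a_e,\quad a_e a_e,\quad a_e \#_{t_e}, \qquad
\#_{u_e} b_e,\quad b_e b_e,\quad b_e \#_{u_e},\\
\#_{t_e}\pi,\quad a_e \pi,\quad \pi b_e,\quad \pi \#_{u_e},
\end{gather*}
where $\pi$ is any $e$-particle. Let $\Sigma$ be the resulting shift space. Any two particles in a point of $\Sigma$ are separated by a marker.

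Give $\#_t$ the \emph{type} $t$, give $a_e$ and the $e$-particles the type $t_e$, and give $b_e$ the type $u_e$. Types are nondecreasing along each $y \in \Sigma$, so $y$ has an eventual past type and an eventual future type. Let $\Sigma(t,u)$ be the set of points with past type $t$ and future type $u$. Each $\Sigma(t,t)$ is an irreducible shift of finite type, because each symbol occurring in it connects to and from $\#_t$. A point of $\Sigma(t,u)$ agrees with a point of $\Sigma(t,t)$ on a left half-line, and with a point of $\Sigma(u,u)$ on a right half-line.

Define $m_e : \Sigma \to \Sigma$ by applying the following rules at every $e$-particle:
\begin{align*}
(e,+,\alpha)\, b_e &\mapsto a_e\, (e,+,\alpha), &
(e,+,\alpha)\, \#_{u_e} &\mapsto (e,-,\alpha)\, \#_{u_e},\\
a_e\, (e,-,\alpha) &\mapsto (e,-,\alpha)\, b_e, &
\#_{t_e}\, (e,-,\alpha) &\mapsto \#_{t_e}\, (e,+,\alpha).
\end{align*}
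This is a homeomorphism commuting with $\tau$; its inverse is its conjugate by the map that reverses all signs. The maps $m_e$ fix all markers and act on different marker-free stretches, so they commute. Let $\phi^p$ be the map that, for every $e$, applies $m_e^{g_e(p)}$ and adds $f_e(p)$ to the last coordinate of each $e$-particle. Then $\phi$ is an action of $\ZZ^k$ that commutes with $\tau$ and preserves each $\Sigma(t,u)$.

\emph{Step 3: stabilisers.} The point
\[
y^e = \cdots a_e a_e\, (e,+,0)\, b_e b_e \cdots \in \Sigma(t_e,u_e)
\]
is fixed by $\phi^p$ if and only if $p \in L_e$. We claim that
\begin{equation}\label{eq:periods}
\tau^n \phi^p \text{ is the identity on } \Sigma(t,t) \iff n = 0 \text{ and } p \in P_t.
\end{equation}
If $e$ is a loop at $t$, then $\cdots \#_t \#_t a_e \#_t \#_t \cdots$ is fixed by $\phi$ and is not $\tau$-periodic. This forces $n = 0$, and then the points $y^e$ and (a) force $p \in P_t$. The converse holds because only particles of loops at $t$ occur in $\Sigma(t,t)$.

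For $y \in \Sigma(t,u)$, let $L'(y) = \{p \in P_t \cap P_u : \phi^p y = y\}$. Let $t = t_0 < \dots < t_m = u$ be the types occurring in $y$. The change from $t_{i-1}$ to $t_i$ occurs at an $e_i$-particle with $(t_{e_i}, u_{e_i}) = (t_{i-1}, t_i)$. Every other particle in $y$ belongs to a loop at some $t_i$. So $L'(y) \supseteq \bigcap_i P_{t_i} \cap \bigcap_i L_{e_i}$. By (b) and~\eqref{eq:transitive},
\begin{equation}\label{eq:upper}
L'(y)^\perp \subseteq R(t,u).
\end{equation}

\emph{Step 4: the maximal tails.} Let $\Lambda$ be the graph given by Lemma~\ref{lem:sft}. By irreducibility, the vertices $\xi(y)$ with $y \in \Sigma(t,t)$ lie in a single component $C_t$, which is essential. Let $T_t$ be the corresponding maximal tail.

Let $y \in \Sigma(t,u)$, and choose $y' \in \Sigma(u,u)$ that agrees with $y$ on a right half-line. For large $j$, the points $\tau^j y$ and $\tau^j y'$ agree on $[0,\infty)$, and hence so do $\theta^{j\one} y$ and $\theta^{j\one} y'$. Thus $\xi(\theta^{j\one} y) \in C_u$ for $j \gg 0$. In the same way $\xi(\theta^{j\one} y) \in C_t$ for $j \ll 0$. So $\Sigma(t,u) \subseteq \Delta(T_t,T_u)$. Since every essential component contains a two-sided path, every essential component is some $C_t$.

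Suppose that $C_t = C_u$. Then there are $y \in \Sigma$ and $n \ge 0$ such that $\xi(y)$ is a word of $\Sigma(t,t)$ and $\xi(\theta^n y)$ is a word of $\Sigma(u,u)$. Changing $y$ on $(-\infty,0)$ affects neither word, so we may assume that $y$ has past type $t$. Then $\theta^n y$ has past type $t$ and contains a symbol of type $u$, so $t \le u$. By symmetry $t = u$. Therefore $t \mapsto T_t$ is a bijection onto the maximal tails, and $\Sigma(t,u) = \Delta(T_t,T_u)$.

\emph{Step 5: the topology.} Define $\iota : \ZZ^k \to \ZZ^{k+1}$ by $\iota(p) = (-q(p_1 + \dots + p_k), p)$, so that $\theta^{\iota(p)} = \phi^p$. By~\eqref{eq:kernel} and~\eqref{eq:periods}, we have $P_{T_t} = \iota(P_t)$, and so $L(y) = \iota(L'(y))$. Hence the gauge action on $\Prim C^*(\Lambda)$ factors through the surjection $\TT^{k+1} \to \TT^k$ dual to $\iota$. By Proposition~\ref{prp:formula}, the resulting $k$-spectrum has system
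\[
R'(t,u) = \overline{\bigcup_{y \in \Sigma(t,u)} L'(y)^\perp}.
\]
We have $R'(t,t) = P_t^\perp$, and $R'(t,u) \subseteq R(t,u)$ by~\eqref{eq:upper}. The point $y^e$ shows that $(L_e \cap P_{t_e} \cap P_{u_e})^\perp \subseteq R'(t_e,u_e)$. Since $R'$ satisfies~\eqref{eq:transitive}, property (c) and induction on the length of the longest chain from $t$ to $u$ give $R(t,u) \subseteq R'(t,u)$. So $R' = R$, and Lemma~\ref{lem:systems} shows that $C^*(\Lambda)$ realises $X$.
\end{proof}

\section{The primitive ideal spaces of \texorpdfstring{$k$}{k}-graph algebras}\label{sec:main}

We can now put the preceding sections together.

\begin{thm}\label{thm:main}
Let $X$ be a topological space.
\begin{enumerate}
\item The space $X$ is homeomorphic to $\Prim C^*(\Lambda)$ for some row-finite higher-rank graph $\Lambda$ with no sources if and only if $X$ can be given the structure of a rational $k$-spectrum for some $k$.
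\item It is homeomorphic to $\Prim C^*(\Lambda)$ for some finite higher-rank graph $\Lambda$ with no sources if and only if it can be given the structure of a rational $k$-spectrum, for some $k$, that has finitely many orbits and satisfies the wall condition.
\item It is homeomorphic to $\Prim C^*(\Lambda,c)$ for some row-finite higher-rank graph $\Lambda$ with no sources and some $2$-cocycle $c$ if and only if it can be given the structure of a $k$-spectrum for some $k$.
\end{enumerate}
In each case, the gauge action of a $k$-graph provides such a structure, and every $k$-spectrum of the stated kind is realised by a $(k+1)$-graph of the stated kind.
\end{thm}
\begin{proof}
The gauge action has the required properties by Theorem~\ref{thm:inclusions}(1), Theorem~\ref{thm:wall} and Lemma~\ref{lem:AF core}. The realisations in (1) and (3) are given by Theorem~\ref{thm:realise}, and that in (2) by Theorem~\ref{thm:finite}.
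\end{proof}

\begin{rmk}
For graphs with finitely many maximal tails the theorem is quite concrete. By Lemma~\ref{lem:systems}, we may prescribe any finite partially ordered set, any subgroups $P_t \le \ZZ^k$, and for $t < u$ any finite nonempty sets $\Ll(t,u)$ of subgroups of $P_t \cap P_u$. Provided that the inclusion relation they define as in Theorem~\ref{thm:inclusions}(3) is transitive, it is the inclusion relation on the primitive ideals of some $(k+1)$-graph algebra.

The least rank of a graph with this primitive ideal space is $d$ or $d+1$, where $d = \max_t \rank P_t$. It is at least $d$ by Theorem~\ref{thm:CKSS}. For the upper bound, a generic homomorphism $\ZZ^k \to \ZZ^d$ is injective on every $P_t$. Through its dual, $\TT^d$ acts transitively on each orbit, and so makes the space a rational $d$-spectrum.
\end{rmk}

Our last result shows that the three classes in Theorem~\ref{thm:main} are distinct, and that the rank $k+1$ in parts (1) and (2) cannot be lowered, even if the torus action is ignored. For $d \ge 1$ and a nonempty closed set $Q \subseteq \TT^d$, let $X_Q$ be the $d$-spectrum with two free orbits $t < u$ and $R(t,u) = Q$.

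\begin{cor}
\begin{enumerate}
\item If $Q = \{1\} \subseteq \TT^d$, then $X_Q$ is the primitive ideal space of the algebra of a finite $(d+1)$-graph, but not of the untwisted algebra of any graph of rank at most $d$.
\item If $Q = (\TT^2 \times \{1\}) \cup (\{(1,1)\} \times \TT) \subseteq \TT^3$, then $X_Q$ is the primitive ideal space of a $4$-graph algebra, but not of the untwisted algebra of a finite graph of any rank.
\item If $Q \subsetneq \TT$ is a closed arc of positive length, then $X_Q$ is the primitive ideal space of a twisted $2$-graph algebra, but not of the untwisted algebra of a graph of any rank.
\end{enumerate}
\end{cor}
\begin{proof}
The positive statements follow from Lemma~\ref{lem:systems} and Theorem~\ref{thm:main}.

Suppose that $X_Q \cong \Prim C^*(\Lambda)$ for a $k$-graph $\Lambda$. The set of closed points and its complement are gauge invariant, and each is homeomorphic to $\TT^d$. If either contained two orbits, then the complement in it of one orbit would contain a nonempty compact relatively open set, contradicting connectedness. So $\Lambda$ has exactly two maximal tails $T \subsetneq S$, and $\TT^k/P_T^\perp \cong \TT^d$. Intersecting the closure of $I_{S,1}$ with the set of closed points shows that $Q$ is homeomorphic to $R(T,S)/P_T^\perp$.

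(1) We have $k \ge d$. If $k = d$, then $P_T^\perp$ is finite, while $R(T,S)$ is infinite by Theorem~\ref{thm:inclusions}(2). This is impossible because $Q$ is a point.

(2) Since $Q$ has dimension two and $P_T$ has rank three, \eqref{eq:R and L} shows that some $L \in \Ll(T,S)$ has rank one. If $\Lambda$ is finite, the wall condition gives $\rank(P_T \cap P_S) \le 2$. Then the group $(P_T \cap P_S)^\perp/P_T^\perp$ is nontrivial, and it acts freely by translation on $R(T,S)/P_T^\perp$. But $Q$ has exactly one cut point, which every homeomorphism must fix.

(3) By~\eqref{eq:R and L}, the set $R(T,S)/P_T^\perp$ is a finite union of closed subgroups of a circle. So it is finite or the whole circle, and is not an arc.
\end{proof}

\end{document}
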